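\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\uu}{\mathsf u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Central and non-central limit theorems for square-integrable functionals of Hermite-driven moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t=\int_{-\infty}^t x(t-u)\,dZ^{q,H}_u$ be a moving average of a Hermite process of order $q\ge2$. Limit theorems for $\int_0^{Tt}f(X_s)\,ds$ were known when $f$ is quadratic, polynomial, or a power series with rapidly decaying coefficients. Under integrability conditions on $x$, satisfied in particular by the Hermite Ornstein--Uhlenbeck process, we prove them for every measurable $f$ with $E[f(X_0)^2]<\infty$. We attach a rank $m$ to $f$. The limit in $C([0,1])$ is a Hermite process of order $m$ if $m<q/(2-2H)$, and a Brownian motion otherwise, with a logarithmic correction in case of equality. The proof uses a sharp estimate for the light tail of Hermite integrals of even order.
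\end{abstract}

\section{Motivation and main results}

Fix $q\ge2$ and $H\in(\frac12,1)$, and put $\alpha=(2-2H)/q$, so that $q\alpha<1$. Let $I_j$ be the $j$th multiple integral with respect to a two-sided Brownian motion $B$. For $j\alpha<1$ set
\[
W_j(v)=I_j\Big(\int_\R v(u)\,e_u^{\otimes j}\,du\Big),\qquad
e_u(r)=\beta\big(\tfrac{1-\alpha}2,\alpha\big)^{-1/2}(u-r)_+^{-\frac{1+\alpha}2},
\]
and $W_0(v)=\int v$. Since $\int e_ue_{u'}=|u-u'|^{-\alpha}$, one may think of $W_j(v)$ as the integral of $v$ against the $j$th Wick power of a Gaussian field $\xi$ with this covariance. The standard Hermite processes are given by
\[
W_j(\one_{[0,t]})=\kappa_jZ_t^{j,H(j)},\qquad H(j)=1-\frac{j\alpha}2,\qquad \kappa_j^2=\frac{j!}{H(j)(2H(j)-1)},
\]
and $H(q)=H$. Let $x\ne0$ be a real kernel on $[0,\infty)$ such that, for some $\gamma\in[0,1)$,
\begin{equation}\tag{K$_\gamma$}
\int_{\R_+^2}(1+u)^\gamma(1+v)^\gamma|x(u)||x(v)|\big(1+|u-v|^{2H-2}\big)\,du\,dv<\infty .
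\end{equation}
We study
\[
X_t=\int_{-\infty}^tx(t-u)\,dZ_u^{q,H},\qquad S_T(f)=\int_0^T\big(f(X_s)-E[f(X_s)]\big)\,ds .
\]
We write $\mu$ for the law of $X:=X_0=W_q(w)$, where $w(u)=\kappa_q^{-1}x(-u)\one_{\{u\le0\}}$.

For $q=1$, the behavior of $S_T(f)$ for all $f\in L^2(\mu)$ is described by the theorems of Breuer and Major \cite{BM}, Dobrushin and Major \cite{DM} and Taqqu \cite{Ta}; see \cite{BH,MPZ} for the functional central limit theorem under finite variance. For $q\ge2$, Tran \cite[Theorem 2.1.1]{Tr} obtained a Rosenblatt limit for $f(y)=y^2$, under (K$_0$) and for the process started at time $0$. Garino, Nourdin, Nualart and Salamat \cite{GNNS} treated polynomials, for bounded kernels with $x(u)=o(u^{-L})$, $L>1$. Their limit is a multiple, possibly zero, of a fractional Brownian motion or of a Rosenblatt process. Gehringer \cite{Ge} treated power series with $k$th coefficient $O(1/k!)$, under a covariance decay assumption. He normalizes according to the \emph{chaos rank} $d$, the order of the first non-zero Wiener chaos of $f(X)-E[f(X)]$, and excludes the case $d\alpha=1$. These works expand the powers of $X$ by the product formula, and they do not reach indicator functions or $f(y)=|y|$.

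The order of $S_T(f)$ is determined by the response of $E[f(X)]$ to a constant shift $\xi\to\xi+\theta$. For smooth $f$ with derivatives of polynomial growth, put
\begin{equation}\label{ck}
X^{[\theta]}=\sum_{j=0}^q\binom qj\theta^jW_{q-j}(w),\qquad c_k(f)=\frac1{k!}\frac{d^k}{d\theta^k}E\big[f(X^{[\theta]})\big]\Big|_{\theta=0}.
\end{equation}
Each $c_k$ extends continuously to $L^2(\mu)$ by Lemma \ref{spec} below. The \emph{rank} of $f$ is
\[
m=\inf\{k\ge1:c_k(f)\neq0\}\in\{1,2,\dots,\infty\}.
\]
It is the analogue of the power rank of Ho and Hsing \cite{HH} for linear processes. Lemma \ref{spec} also shows that $m\ge d$.

\begin{theorem}\label{main}
Assume {\rm(K$_\gamma$)}, let $f\in L^2(\mu)$, and suppose that at least one of the following holds:
\begin{itemize}
\item[\rm(A)] $x\in L^{1/H}(\R_+)$;
\item[\rm(B)] $q$ is odd, or $x$ takes both signs on sets of positive measure;
\item[\rm(C)] $f\in L^p(\mu)$ for some $p>2$.
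\end{itemize}
Let $\mathcal B$ be a standard Brownian motion. As $T\to\infty$, the following convergences hold in law in $C([0,1])$.
\begin{itemize}
\item[\rm(i)] If $m\alpha<1$ and $2\gamma\ge(m-d)\alpha$, then $T^{-H(m)}S_{Tt}(f)\to c_m(f)\,\kappa_m\,Z_t^{m,H(m)}$.
\item[\rm(ii)] If $m\alpha=1$, $\gamma>0$ and $2\gamma\ge(m-d)\alpha$, then $(T\log T)^{-1/2}S_{Tt}(f)\to c_m(f)\sqrt{2\,m!}\;\mathcal B_t$.
\item[\rm(iii)] If $m\alpha>1$ and $2\gamma>\max(1-d\alpha,0)$, then $\sigma^2=\lim T^{-1}\Var S_T(f)$ exists in $[0,\infty)$ and $T^{-1/2}S_{Tt}(f)\to\sigma\mathcal B_t$.
\end{itemize}
\end{theorem}

The conditions on $\gamma$ always hold when $\gamma=\frac12$. In particular, the theorem applies to every $f\in L^2(\mu)$ for the Hermite Ornstein--Uhlenbeck process, $x(u)=e^{-\lambda u}$. In (i), condition (K$_0$) is enough when $m=1$, or when $m=2$ and $q$ or $f$ is even. These are the regimes of \cite{GNNS}, and Theorem \ref{main} identifies the limit when the constant there vanishes. Such cancellations do occur. If $q=2$ and $\int x\ne0$, then $E[(X^{[\theta]})^n]$ is an even polynomial in $\theta$ of degree exactly $2n$, so every even rank is attained.

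The threshold $1-d\alpha$ in (iii) cannot be lowered. Take $f(y)=y$ and $x(u)=(1+u)^{-1-\gamma_0}-e^{-u}/\gamma_0$ with $0<2\gamma_0<1-q\alpha$. Then $d=q$, $m=\infty$ because $\int x=0$, and (K$_\gamma$) holds for all $\gamma<\gamma_0$. The spectral density of $(X_t)$ is a multiple of $|\hat x(\lambda)|^2|\lambda|^{q\alpha-1}$, which is of order $|\lambda|^{2\gamma_0+q\alpha-1}$ at $0$. Hence $\Var S_T(f)$ is of order $T^{2-q\alpha-2\gamma_0}\gg T$. On the other hand, we do not know whether the alternative (A)--(C) can be dropped altogether.

The second result concerns the process $X_t^0=\int_0^tx(t-u)\,dZ_u^{q,H}$ of \cite{Tr}. Define $S^0_T(f)$ as $S_T(f)$, with $X^0_s$ in place of $X_s$.

\begin{theorem}\label{started}
Let $f$ be a Borel function of polynomial growth.
\begin{itemize}
\item[\rm(a)] Let $n=2$ if $q$ or $f$ is even, and $n=1$ otherwise. Under {\rm(K$_0$)} alone, $T^{-H(n)}S^0_{Tt}(f)\to c_n(f)\kappa_nZ_t^{n,H(n)}$ in the sense of finite-dimensional distributions.
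\item[\rm(b)] If {\rm(K$_\gamma$)} holds with $2\gamma\ge\min(m\alpha,1)$, then {\rm(i)--(iii)} hold for $S^0$ in the sense of finite-dimensional distributions.
\end{itemize}
\end{theorem}

For $f(y)=y^2$ we get $c_2(f)=qH(2H-1)\iint x(u)x(v)|u-v|^{-(q-1)\alpha}du\,dv$, and (a) is Tran's theorem. Our constant is $q$ times the one printed in \cite{Tr}, where the coefficient $(q-1)!\,q^2$ of the product formula is evaluated as $q!$.

The proof has two parts. Each fixed chaos of $f(X)$ has a continuous spectral kernel, equal to $c_k(f)$ at the origin, and this reduces it to the Gaussian theory. The high chaoses are treated all together, by Malliavin integration by parts in two variables. That step naturally requires more than two moments of $f(X)$. To reach $L^2(\mu)$ we show that a large value of $X$ cannot be predicted from the remote past.

Section 2 collects the preliminary lemmas. Sections 3 and 4 prove the two theorems, and the tail estimates are proved in the Appendix.

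\section{Preliminaries}

\subsection{Multiple Wiener--It\^o integrals}

We use the Malliavin derivative $D$ and the divergence $\delta$ as in \cite{Nu}. Let $\F_t$ be generated by the increments of $B$ before time $t$. Let $U_t$ be the time shift, acting on $L^2(\R)$ and on random variables, so that $X_t=U_tX$. Constants $c,C$ may change from line to line. With
\[
\|v\|_*^2=\iint|v(u)||v(u')|\big(1+|u-u'|^{-q\alpha}\big)du\,du',
\]
we have $\|W_j(v)\|_2\le C\|v\|_*$ for $j\le q$.

A \emph{polynomial} is an element $Y$ of the sum of the first $n$ chaoses; in each use, $n$ is bounded in terms of the fixed parameters. By hypercontractivity \cite{Ja}, all Sobolev norms of $Y$ are at most $C\|Y\|_2$, and
\begin{equation}\label{poly}
P(|Y|>y)\le Ce^{-c(y/\|Y\|_2)^{2/n}},\qquad P(Y\ge E[Y])\ge c .
\end{equation}
The second bound follows from $\|Y\|_2\le C\|Y\|_1=2CE[Y_+]$ for centered $Y$. We shall also use the following results.
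\begin{itemize}
\item (Carbery--Wright \cite{CW}) $P(|Y|\le\varepsilon)\le C(\varepsilon/\|Y\|_2)^{1/n}$.
\item (Nelson, see \cite{Ja}) The second quantization of an operator of norm at most $\rho$ is a contraction from $L^2$ to $L^{1+\rho^{-2}}$.
\item (Finner \cite{Fi}) Give each vertex $a$ of a loopless $q$-regular multigraph a finite measure $\mu_a$, and each edge $e=\{a,a'\}$ a function $k_e(u_a,u_{a'})$. Then $\int\prod_e|k_e|\prod_ad\mu_a\le\prod_e\|k_e\|_{L^q(\mu_a\otimes\mu_{a'})}$.
\item (Fourth moment theorem \cite[Theorems 5.2.7 and 6.2.3]{NP}) A vector of multiple integrals of fixed orders is asymptotically Gaussian if its covariances converge and the non-trivial self-contractions of each kernel tend to $0$.
\end{itemize}

For $\varphi\in C_c^\infty(\R)$, let $h_\varphi\in L^2(\R)$ be the multiple of the fractional derivative $\int\varphi'(v)(\cdot-v)_+^{-(1-\alpha)/2}dv$ for which $\int h_\varphi e_u=\varphi(u)$. It vanishes to the left of the support of $\varphi$. Put
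\[
[\varphi]_I^2=\int_{I^2}|\varphi(u)-\varphi(u')|^2|u-u'|^{\alpha-2}du\,du'.
\]
By Plancherel's theorem the $h_\varphi$ are dense in $L^2(\R)$, and
\begin{equation}\label{hphi}
\|h_\varphi\|_2=C[\varphi]_\R\le C\|\varphi\|_2^{(1+\alpha)/2}\|\varphi'\|_2^{(1-\alpha)/2}.
\end{equation}
The Cameron--Martin shift by $h_\varphi$ transforms $W_q(v)$ into $\sum_j\binom qjW_j(v\varphi^{q-j})$. In particular, $\langle DW_q(v),h_\varphi\rangle=qW_{q-1}(v\varphi)$.

\subsection{Preliminary lemmas}

Fix $t_0>0$ such that $w$ is not a.e.\ zero on $(-t_0,0)$, and put $\Gamma=\|\one_{(-t_0,0]}DX\|^2$. Non-degeneracy of Hermite integrals with bounded, compactly supported weights is due to Moldavskaya \cite{Mo}. We give a short proof of the version that we need.

\begin{lemma}
$E[\Gamma^{-r}]<\infty$ for all $r>0$.
\end{lemma}
\begin{proof}
Given $N$, choose disjoint intervals $(a_i,b_i)\subset(-t_0,0)$, $1\le i\le N$, in increasing order, and $\varphi_i\in C_c^\infty((a_i,b_i))$ with $w\varphi_i\ne0$. The variable $Y_i=\langle DX,h_{\varphi_i}\rangle=qW_{q-1}(w\varphi_i)$ is $\F_{b_i}$-measurable. Since $DX$ vanishes on $(0,\infty)$, we have $|Y_i|\le C\sqrt\Gamma$.

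Given $\F_{a_i}$, $Y_i$ is a polynomial of degree $q-1$. Its top kernel is deterministic: it is the restriction of the kernel of $Y_i$ to $(a_i,\infty)^{q-1}$. This restriction is not zero. Indeed, its scalar product with $h_\varphi^{\otimes(q-1)}$, for $\varphi\in C_c^\infty((a_i,\infty))$, is $q\int w\varphi_i\varphi^{q-1}$, and $\varphi$ can approximate the indicator of any subinterval. The Carbery--Wright inequality gives $P(|Y_i|\le\varepsilon\mid\F_{a_i})\le C\varepsilon^{1/(q-1)}$. Successive conditioning yields $P(\Gamma\le\varepsilon^2)\le C_N\varepsilon^{N/(q-1)}$, and $N$ is arbitrary.
\end{proof}

Thus $\uu=\Gamma^{-1}\one_{(-t_0,0]}DX$ has finite Sobolev norms of all orders, and $\langle DX,\uu\rangle=1$. With $\T V=\delta(V\uu)$ we have
\begin{equation}\label{ibp}
E[\varphi'(X)V]=E[\varphi(X)\T V].
\end{equation}
In particular, $\mu$ has a bounded density $p_X$.

Let $\tau\ge t_0$, and let $A$ be a contraction of $L^2(-\infty,0]$ with range in $L^2(-\infty,-\tau]$. Take an independent copy $\hat B$ of $B$, and define an isonormal process by
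\[
B'(h)=B(Ah)+\hat B\big((I-A^*A)^{1/2}h\big).
\]
Let $X'$ be the functional $X$ evaluated at $B'$. It has law $\mu$ and is measurable with respect to $\F_{-\tau}\vee\sigma(\hat B)$.

\begin{lemma}\label{pair}
Let $V$ be a polynomial in $(B,\hat B)$ and let $i,j\ge0$. There is a random variable $\T_{ij}V$ such that
\[
E[\varphi^{(i)}(X)\psi^{(j)}(X')V]=E[\varphi(X)\psi(X')\T_{ij}V]
\]
for all smooth $\varphi,\psi$ that are bounded with bounded derivatives. For every $r<\infty$, $\|\T_{ij}V\|_r\le C\|V\|_2$ with $C$ independent of $A$. The same holds, uniformly, if $X$ and $X'$ are built from any two weights that are dominated by $|w|$ and equal to $w$ on $(-t_0,0]$.
\end{lemma}
\begin{proof}
The $B$-component of $DX'$ is supported in $(-\infty,-\tau]$, so $\langle DX',\uu\rangle=0$. Let $\uu'$ be the image of $\uu(B')$ under the isometry $h\mapsto(Ah,(I-A^*A)^{1/2}h)$, and put $\uu''=\uu'-\langle DX,\uu'\rangle\uu$. Then $\langle DX',\uu''\rangle=1$ and $\langle DX,\uu''\rangle=0$, and the Sobolev norms of $\uu''$ are bounded independently of $A$. Integrate by parts $i$ times along $\uu$ and $j$ times along $\uu''$, and apply Meyer's inequalities. For the last assertion, note that $\uu$ depends only on the restriction of $w$ to $(-t_0,0]$.
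\end{proof}

Put $J_y=(y,\infty)$ for $y\ge0$, $J_y=(-\infty,y)$ for $y<0$, and $\Phi(y)=P(X\in J_y)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{tail}
Under {\rm(A)} or {\rm(B)}, $\Phi$ is positive, and there are $\tau_0\ge t_0$ and $\delta_0>0$ such that
\[
E\big[P(X\in J_y\mid\F_{-\tau_0})^2\big]\le C\,\Phi(y)^{1+\delta_0},\qquad y\in\R .
\]
\end{lemma}

Under (A) or (B), let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Otherwise let it be the norm of $L^p(\mu)$, with $p$ as in (C), and put $\tau_0=t_0$.

\begin{lemma}\label{key}
For $\tau\ge\tau_0$, $f\in C_c^\infty(\R)$ and polynomials $V$, we have, uniformly in $A$,
\[
\big|E[f^{(i)}(X)f^{(j)}(X')V]\big|\le C\|f\|_\mu^2\|V\|_2 .
\]
\end{lemma}
\begin{proof}
Under (C), use Lemma \ref{pair} and H\"older's inequality. Assume (A) or (B). By conditioning on $\F_{-\tau_0}\vee\sigma(\hat B)$ and by Lemma \ref{tail},
\[
P(X\in J_y,X'\in J_{y'})\le\min\big\{C\Phi(y)^{(1+\delta_0)/2}\Phi(y')^{1/2},\ \Phi(y')\big\}.
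\]
Take a geometric mean of the two bounds, with a small weight on the second. Together with H\"older's inequality, this gives $\eta>0$ such that
\[
E\big[\one_{\{X\in J_y,X'\in J_{y'}\}}|\T_{i+1,j+1}V|\big]\le C\|V\|_2\big(\Phi(y)\Phi(y')\big)^{\frac12+\eta}.
\]
The primitive $\tilde f(z)=\int_0^zf$ satisfies $|\tilde f(z)|\le\int|f(y)|\one_{\{z\in J_y\}}dy$. So Lemma \ref{pair}, applied to $\tilde f$, gives
\begin{equation}\label{twopoint}
\big|E[f^{(i)}(X)f^{(j)}(X')V]\big|\le C\|V\|_2\Big(\int|f|\,\Phi^{\frac12+\eta}dy\Big)^2 .
\end{equation}

We now compare $\Phi$ with $p_X$. By \eqref{ibp}, the measure $E[\|DX\|^{2k};X\in dy]$ has a bounded density $n_k$. As in \cite{NV}, the identity $qE[X\tilde f(X)]=E[f(X)\|DX\|^2]$ gives $n_1(y)=qE[|X|\one_{\{X\in J_y\}}]$. Since $\Phi>0$, it follows that $n_1\ge c\,\Phi$. The conditional H\"older inequality gives $n_1\le p_X^{1-1/k}n_k^{1/k}$. Taking $k$ large, we obtain $\Phi^{1+\eta}\le Cp_X$ a.e. Therefore
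\[
\int|f|\,\Phi^{\frac12+\eta}\le C\int|f|\,p_X^{1/2}\,\Phi^{\eta/2}\le C\|f\|_{L^2(\mu)},
\]
because $\Phi$ decays faster than any power. Insert this in \eqref{twopoint}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Chaotic decomposition}

Write $F=f(X)=E[F]+\sum_{k\ge1}F_k$ with $F_k=I_k(f_k)$, and put $F_{\ge K}=\sum_{k\ge K}F_k$. For a random variable $G$, put $S_T[G]=\int_0^TU_sG\,ds$.

Let $A$ be either the shift $U_{-\tau}$ or the projection $P_\tau$ onto $L^2(-\infty,-\tau]$. Define
\[
k_A(u,v)=\int e_u\,Ae_v,\qquad\varrho(A)=\iint|w(u)||w(v)|\,k_A(u,v)^q\,du\,dv .
\]
For the shift, $k_A=|\tau+u-v|^{-\alpha}$, and we write $\varrho(\tau)$ for $\varrho(U_{-\tau})$. For the projection, $0\le k_A\le|u-v|^{-\alpha}$. As $|\cdot|^{-q\alpha}$ is positive definite, $\varrho(A)\le\|w\|_*^2$ in both cases.

\begin{proposition}\label{high}
For $K\ge1$ and $\tau\ge\tau_0$,
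\[
\Big|\sum_{k\ge K}k!\,\langle f_k,A^{\otimes k}f_k\rangle\Big|\le C_K\|f\|_\mu^2\,\varrho(A)^{K/q}.
\]
\end{proposition}
\begin{proof}
By density we may assume $f\in C_c^\infty(\R)$. Let $g(s)=\sum_ks^kk!\langle f_k,A^{\otimes k}f_k\rangle$. By Taylor's formula, the sum to be estimated is $\int_0^1\frac{(1-s)^{K-1}}{(K-1)!}g^{(K)}(s)\,ds$. If $B'$ is built from the contraction $sA$, the chaos expansion of $D^KF$ shows that
\[
g^{(K)}(s)=E\big\langle D^KF,\ A^{\otimes K}(D^KF)(B')\big\rangle .
\]
We have $D^KF=\sum_\pi f^{(|\pi|)}(X)\bigotimes_{b\in\pi}D^{|b|}X$, where $\pi$ runs over the partitions of $\{1,\dots,K\}$ into blocks of size at most $q$. Hence $g^{(K)}(s)$ is a finite sum of terms $E[f^{(|\pi|)}(X)f^{(|\pi'|)}(X')V]$, where
\[
V=\Big\langle\bigotimes_{b\in\pi}D^{|b|}X,\ A^{\otimes K}\bigotimes_{b'\in\pi'}(D^{|b'|}X)(B')\Big\rangle
\]
is a polynomial.

By the diagram formula, $E[V^2]$ is a finite linear combination of integrals $\int\prod_aw(u_a)\prod_ek_e\,du$ over loopless multigraphs. There is one vertex $a$ for each block of $\pi$ and of $\pi'$ in each of the two copies of $V$, and every vertex has degree $q$. The two scalar products produce $2K$ edges, which carry $k_A$. The other edges come from Gaussian pairings and carry $|u-v|^{-\alpha}$ or $sk_A$. Finner's inequality with the measures $|w(u)|du$ gives $E[V^2]\le C\varrho(A)^{2K/q}$. We conclude by Lemma \ref{key}.
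\end{proof}

\begin{lemma}\label{rest}
{\rm(a)} If $K\alpha>1$, then $\Var S_T[F_{\ge K}]\le C_KT$.

{\rm(b)} If $\gamma>0$, then $\sup_{T\ge1}T^{-1}E\big[\sup_{t\le T}S_t[F_{\ge K}]^2\big]\to0$ as $K\to\infty$.
\end{lemma}
\begin{proof}
(a) The bounded function $\varrho$ is the convolution of an integrable function with $|\cdot|^{-q\alpha}\in L^1+L^{K/q}$. Hence $\varrho^{K/q}$ is integrable. For $A=U_{-\tau}$, the sum in Proposition \ref{high} is $E[F_{\ge K}U_\tau F_{\ge K}]$, which is therefore integrable in $\tau$.

(b) For $A=P_\tau$, that sum is $\|E[F_{\ge K}\mid\F_{-\tau}]\|_2^2$. We have $k_A(u,v)\le C\tau^{-\alpha}$ for $u,v\ge-\tau/2$, so (K$_\gamma$) gives $\varrho(P_\tau)\le C(\tau^{-q\alpha}+\tau^{-\gamma})$. Thus
\[
\Theta_K=\int_0^\infty\big\|E[F_{\ge K}\mid\F_{-\tau}]\big\|_2\,d\tau
\]
is finite for large $K$. The integrand decreases to $0$ as $K\to\infty$, so $\Theta_K\to0$.

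We now use Gordin's decomposition \cite{Go}. Put $G=F_{\ge K}$ and $Q=\int_0^\infty E[U_sG\mid\F_0]\,ds$, so that $\|Q\|_2\le\Theta_K$. Then $M_n=S_n[G]+U_nQ-Q$ is a martingale with stationary increments of norm at most $\|G\|_2+2\Theta_K$. Apply Doob's inequality to $M$. Bound the maxima over $n\le T$ of $(U_nQ)^2$ and of $(\int_n^{n+1}|U_sG|ds)^2$ by the corresponding sums. This gives $E[\sup_{t\le T}S_t[G]^2]\le CT(\|G\|_2+\Theta_K)^2$, with $C$ absolute.
\end{proof}

\subsection{Spectral representations}

Let $\nu(d\lambda)=c|\lambda|^{\alpha-1}d\lambda$ be the spectral measure of $|u|^{-\alpha}$. The map $\int\psi(u)e_u\,du\mapsto\hat\psi$, where $\hat\psi(\lambda)=\int e^{i\lambda u}\psi(u)\,du$, extends to an isometry of $L^2(\R)$ onto the Hermitian functions of $L^2(\nu)$. Let $\hat f_k\in L^2(\nu^{\otimes k})$ be the image of $f_k$. For $\lambda\in\R^k$ put $|\lambda|=\max_i|\lambda_i|$ and $\lambda_b=\sum_{i\in b}\lambda_i$, and let $\bar\lambda$ be the sum of all coordinates. With $\chi_T(\eta)=\int_0^Te^{it\eta}dt$,
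\[
\Var S_T[F_k]=k!\,\V_T(\hat f_k),\qquad\text{where }\ \V_T(a)=\int|\chi_T(\bar\lambda)|^2|a(\lambda)|^2\,\nu^{\otimes k}(d\lambda).
\]

\begin{lemma}\label{spec}
The functional $c_k$ extends continuously to $L^2(\mu)$. For $f\in L^2(\mu)$, the kernel $\hat f_k$ has a bounded continuous version, and $\hat f_k(\lambda)=c_k(f)+o(|\lambda|^\gamma)$ as $\lambda\to0$. Moreover,
\[
|\hat f_k(\lambda)|\le C\sum_\pi\prod_{b\in\pi}\omega_{|b|}(\lambda_b),
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ into blocks of size at most $q$, each $\omega_j$ is bounded, and $\int\omega_j(\bar\lambda)^2\nu^{\otimes j}(d\lambda)<\infty$.
\end{lemma}
\begin{proof}
The image of $D^jX$ is $V_j(\bar\lambda)$, where $V_j(\eta)=\frac{q!}{(q-j)!}W_{q-j}(we^{i\eta\cdot})$. Put $\omega_j=\|V_j\|_2$. Then $\omega_j\le C\|w\|_*$, and the integral in the statement equals $E\|D^jX\|^2$. For smooth $f$, Stroock's formula $f_k=E[D^kF]/k!$ and \eqref{ibp} give
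\[
k!\,\hat f_k(\lambda)=\sum_\pi E\Big[f^{(|\pi|)}(X)\prod_{b\in\pi}V_{|b|}(\lambda_b)\Big]=\sum_\pi E\Big[f(X)\,\T^{|\pi|}\Big(\prod_{b\in\pi}V_{|b|}(\lambda_b)\Big)\Big].
\]
Since $V_j(0)=\partial_\theta^jX^{[\theta]}|_{\theta=0}$, the middle expression at $\lambda=0$ is $k!\,c_k(f)$. The last expression is continuous in $f\in L^2(\mu)$, uniformly in $\lambda$, and it gives the stated bound by hypercontractivity. Finally, dominated convergence shows that $V_j$ is continuous in $L^2(\Omega)$ and that $\|V_j(\eta)-V_j(0)\|_2\le C\|w(e^{i\eta\cdot}-1)\|_*=o(|\eta|^\gamma)$.
\end{proof}

We estimate $\V_T$ through the image of $|a|^2\nu^{\otimes k}$ under $\lambda\mapsto\bar\lambda$. If this image has a density bounded by $b_0$, then $\V_T(a)\le2\pi b_0T$.

\emph{High frequencies.} Let $j\alpha<1$ and $L\ge1$. The image of $\one_{\{|\lambda_1|>L\}}\nu^{\otimes j}$ has a density bounded by $CL^{j\alpha-1}$. This is clear for $j=1$. For $j\ge2$ the density at $\eta$ is $C\int_{|z|>L}|z|^{\alpha-1}|\eta-z|^{(j-1)\alpha-1}dz$, and one treats $|\eta|\le L/2$ and $|\eta|>L/2$ separately. In Lemma \ref{spec}, apply this to the block containing a coordinate of modulus greater than $L$. The other blocks only convolve the density with finite measures. Hence, for some $c>0$ and all $T$,
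\begin{equation}\label{hi}
\V_T\big(a\one_{\{|\lambda|>L\}}\big)\le CL^{-c}\,T
\end{equation}
when $a=\hat f_k$. The same argument applies to $a=\hat\psi^{\otimes k}$ with $\psi\in C_c^\infty(\R)$, and to $a=1$ if $k\alpha<1$.

\emph{Low frequencies.} The image of $\one_{\{1/2<|\lambda|\le1\}}\nu^{\otimes k}$ has a bounded density, because one coordinate stays away from $0$. It is supported in $[-k,k]$. Suppose that $|a|\le\varepsilon_l2^{-l\gamma'}$ on $\{2^{-l-1}<|\lambda|\le2^{-l}\}$ for each $l\ge0$, and put $\beta=k\alpha+2\gamma'$. By scaling,
\begin{equation}\label{lo}
\V_T\big(a\one_{\{|\lambda|\le1\}}\big)\le C\sum_{l\ge0}\varepsilon_l^2\,2^{l(1-\beta)}\min(T,T^22^{-l}).
\end{equation}
Let $v_\beta(T)$ be $T^{2-\beta}$, $T\log T$ or $T$, according as $\beta<1$, $\beta=1$ or $\beta>1$. The sum in \eqref{lo} is $O(v_\beta(T))$ if $(\varepsilon_l)$ is bounded. It is $o(v_\beta(T))$ if $\varepsilon_l\to0$ and $\beta\le1$.

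\subsection{Reduction lemma}

Fix $\psi\in C_c^\infty(\R)$ with $\int\psi=1$, and let $h=\int\psi(u)e_u\,du$. Put
\[
R^n_T=W_n(\one_{[0,T]})\ \text{ if }n\alpha<1,\qquad R^n_T=S_T[I_n(h^{\otimes n})]\ \text{ if }n\alpha=1 .
\]
The spectral kernel of $R^n_T$ is $\chi_T(\bar\lambda)a_n(\lambda)$, with $a_n=1$ in the first case and $a_n=\hat\psi^{\otimes n}$ in the second.

\begin{lemma}\label{red}
If $1\le n\le m$, $n\alpha\le1$ and $2\gamma\ge(n-d)\alpha$, then
\[
\Var\big(S_T(f)-c_n(f)R_T^n\big)=o(v_{n\alpha}(T)).
\]
\end{lemma}
\begin{proof}
Fix $K>1/\alpha$. The contribution of $F_{\ge K}$ is $O(T)$ by Lemma \ref{rest}(a). The frequencies $|\lambda|>1$ of the other chaoses contribute $O(T)$ by \eqref{hi}. For $|\lambda|\le1$ we use \eqref{lo}.
\begin{itemize}
\item For $n<k<K$, take $\gamma'=0$. Then $\beta=k\alpha>n\alpha$.
\item For $k=n$, take $a=\hat f_n-c_n(f)a_n$ and $\gamma'=0$. Then $\beta=n\alpha$ and $\varepsilon_l\to0$.
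\item For $d\le k<n$ we have $c_k(f)=0$, so we may take $\gamma'=\gamma$. Then $\beta\ge n\alpha$ and $\varepsilon_l\to0$.
\end{itemize}
Each contribution is $o(v_{n\alpha}(T))$, and the chaoses of order $1\le k<d$ vanish.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{main}}

\emph{Case (i).} Lemma \ref{red} and the self-similarity of $R^m=\kappa_mZ^{m,H(m)}$ give the convergence of finite-dimensional distributions. They also give $\Var S_T(f)\le CT^{2H(m)}$ for $T\ge1$. For $T\le1$ this bound follows from $\Var S_T(f)\le T^2\Var F$. Since $2H(m)>1$ and the increments are stationary, Kolmogorov's criterion gives tightness.

\emph{Case (ii).} The function $r(t)=\langle h,U_th\rangle$ is bounded and equivalent to $|t|^{-\alpha}$ at infinity. Hence $\Var R_T^m\sim2\,m!\,T\log T$, which also determines the limiting covariances. Let $1\le j<m$ and $a=j\alpha\in(0,1)$. As $|r(t)|\le C|t|^{-\alpha}$, the squared norm of the $j$th self-contraction of the kernel of $R^m_T$ is at most
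\[
C\int_{[0,T]^4}|t_1-t_2|^{-a}|t_2-t_3|^{a-1}|t_3-t_4|^{-a}|t_4-t_1|^{a-1}dt=C'T^2 .
\]
Here $C'<\infty$, because for $T=1$ integrating out $t_2$ and $t_4$ leaves at most $C(1+|\log|t_1-t_3||)^2$. As $T^2=o((T\log T)^2)$, the fourth moment theorem and Lemma \ref{red} give the finite-dimensional convergence.

For tightness, fix $K$ large. By Lemma \ref{rest}(b), the contribution of $F_{\ge K}$ is uniformly negligible. The sum $G=F_1+\dots+F_{K-1}$ satisfies $\Var S_u[G]\le Cu\log(2+u)$ for all $u>0$. By hypercontractivity, the increment over $[s,t]$ of $(T\log T)^{-1/2}S_{T\cdot}[G]$ has fourth moment at most $C|t-s|^2$.

\emph{Case (iii).} Fix $k\ge d$. We may use \eqref{lo} with some $\beta>1$: take $\gamma'=0$ if $k\alpha>1$, and $\gamma'=\gamma$ otherwise, since then $c_k(f)=0$. With \eqref{hi}, this gives $\V_T(\hat f_k)\le CT$ for all $T>0$.

The same two bounds show that the region outside $\{1/L\le|\lambda|\le L\}$ contributes at most $CL^{-c}T$. Inside this region, the part where $\min_i|\lambda_i|<\eta<1/L$ contributes at most $C_L\eta^\alpha T$. Indeed, one coordinate has a bounded density, and another one is confined to a set of $\nu$-measure $C\eta^\alpha$. So, for each $\varepsilon>0$, there is a continuous, even, symmetric cut-off $\zeta$ with compact support in $(\R\setminus\{0\})^k$ such that $\V_T((1-\zeta)\hat f_k)\le\varepsilon T$ for all $T$.

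Put $a=\zeta\hat f_k$. The image of $|a|^2\nu^{\otimes k}$ has a bounded continuous density, so $\V_T(a)/T$ converges by Fej\'er's theorem. On the support of $a$, the measure $\nu^{\otimes k}$ has a bounded density. Hence each non-trivial self-contraction of $T^{-1/2}\chi_T(\bar\lambda)a(\lambda)$ has squared norm at most
\[
\frac C{T^2}\int_{[-C,C]^4}|\chi_T(y_1+y_2)\chi_T(y_2+y_3)\chi_T(y_3+y_4)\chi_T(y_4+y_1)|\,dy\le C\,\frac{\log^3T}T .
\]
For the last step, bound one factor by $T$ and use $\int_{-C}^C|\chi_T|\le C\log T$ three times. By the fourth moment theorem, finitely many such truncated chaoses converge jointly, in the sense of finite-dimensional distributions, to independent Brownian motions.

Let $\varepsilon\to0$. For every $K$, the process $T^{-1/2}S_{Tt}[F_1+\dots+F_{K-1}]$ then converges to a multiple of $\mathcal B$, and its variance converges. It is tight by hypercontractivity, as in (ii). Finally, Lemma \ref{rest}(b) allows us to let $K\to\infty$, both in the convergence in $C([0,1])$ and in the variance. \qed

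\section{Proof of Theorem \ref{started}}

Condition (C) holds, so the results of Section 3 apply. For $t\ge t_0$ put
\[
w_t=w\one_{(-\infty,-t)},\qquad Y_t=W_q(w_t),\qquad\Delta_t=f(X)-f(X-Y_t).
\]
Then $f(X_t)-f(X^0_t)=U_t\Delta_t$. The times $t\le t_0$ contribute $O(1)$ in $L^2(\Omega)$. So it suffices to show that the variance of $\int_{t_0}^TU_t\Delta_t\,dt$ is negligible.

The variables $X-\theta Y_t$, $0\le\theta\le1$, are covered by Lemma \ref{pair}. They have uniformly bounded densities and moments. Approximating $f$ by continuous functions, we deduce that $\|\Delta_t\|_2\to0$. The constants below depend on $f$ only through its growth bound. We may therefore prove the estimates for $f\in C_c^\infty(\R)$, even if $f$ is even, and pass to an a.e.\ limit. For such $f$,
\[
\Delta_t=\int_0^1f'(X-\theta Y_t)\,Y_t\,d\theta .
\]

\emph{Proof of (a).} If $n=2$, then $F$ and $\Delta_t$ are invariant under $B\to-B$ and have no first chaos. So $n\le d\le m$ in all cases, and Lemma \ref{red} applies with $\gamma=0$.

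Let $s\ge t_0$ and $\tau=t-s\ge t_0$. The covariance of $U_s\Delta_s$ and $U_t\Delta_t$ involves only chaoses of order at least $n$. Repeat the proof of Proposition \ref{high} for the pair $(\Delta_t,\Delta_s)$, with $K=n$ and $A=U_{-\tau}$, using Lemma \ref{pair} and H\"older's inequality in place of Lemma \ref{key}. Every diagram now has a vertex of weight $w_s$. Choose an edge at this vertex. If it comes from a Gaussian pairing, the $q$th power of its $L^q$ norm is at most $\|w\|_*\|w_s\|_*$, by positive definiteness. If it comes from a scalar product, that power is at most
\[
\varrho_s(\tau)=\iint|w(u)||w_s(v)||\tau+u-v|^{-q\alpha}du\,dv .
\]
Finner's inequality thus bounds the square of the covariance by
\[
C\|w_s\|_*^{1/q}\varrho(\tau)^{2n/q}+C\varrho_s(\tau)^{1/q}\varrho(\tau)^{(2n-1)/q}.
\]
Now $\int_0^T\varrho\le CT^{1-q\alpha}$, $\int_0^T\varrho_s\le C\|w_s\|_1T^{1-q\alpha}$ and $n\le q$. By H\"older's inequality, the integral of the absolute covariance over $\tau\in[t_0,T]$ is at most $\varepsilon_sT^{1-n\alpha}$, where $\varepsilon_s$ is bounded and tends to $0$ as $s\to\infty$. Hence the variance of $\int_{t_0}^TU_t\Delta_t\,dt$ is $O(T)+o(T^{2-n\alpha})=o(T^{2H(n)})$.

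\emph{Proof of (b).} Let $G$ be smooth and $\F_{-t_0}$-measurable. Then $\langle D(Y_tG),\uu\rangle=0$, so
\[
E[\Delta_tG]=\int_0^1E\big[f(X-\theta Y_t)\,Y_t\,G\,\delta(\uu)\big]d\theta .
\]
Thus $\Delta_t'=E[\Delta_t\mid\F_{-t_0}]$ satisfies $\|\Delta'_t\|_2\le C\|w_t\|_*=o(t^{-\gamma})$. The variables $U_t(\Delta_t-\Delta'_t)$ tend to $0$ in $L^2(\Omega)$, and they are orthogonal for times more than $t_0$ apart. Consequently
\[
\Big\|\int_{t_0}^TU_t\Delta_t\,dt\Big\|_2=o(T^{1-\gamma})+o(\sqrt T).
\]
This is negligible when $2\gamma\ge\min(m\alpha,1)$. \qed

\appendix
\section{Appendix: tail estimates}

When $q$ is even and the weight is non-negative, the left tail is much lighter than \eqref{poly} suggests. The upper bound in the next lemma is a stability estimate of the kind first proved by Nelson \cite{Ne} for the $P(\phi)_2$ model. The idea of controlling the Wick expansion along Cameron--Martin shifts comes from Barashkov and Gubinelli \cite{BG}.

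\begin{lemma}\label{light}
Let $q$ be even and let $v\in L^1(\R)\cap L^{1/H}(\R)$ be non-negative and not zero. For $y\ge0$,
\[
c_v\exp\big(-C_vy^{\frac1{1-H}}\big)\le P\big(W_q(v)<-y\big)\le C\exp\Big(-c\big(y/\|v\|_{1/H}\big)^{\frac1{1-H}}\Big),
\]
where $c$ and $C$ depend only on $q$ and $H$.
\end{lemma}

\begin{proof}[Proof of the upper bound]
By truncation and homogeneity, it suffices to prove
\begin{equation}\label{stab}
P\big(W_q(v)<-CM\big)\le e^{-M}
\end{equation}
when $v$ has compact support and $\int v^{1/H}=M$ is a positive integer. We shall construct $R\ge0$ with $E[R]\le CM$ such that, for each $\varphi\in C_c^\infty(\R)$, almost surely
\begin{equation}\label{coer}
\int v\varphi^q+\sum_{j=1}^q\binom qjW_j(v\varphi^{q-j})\ge-R-\|h_\varphi\|_2^2 .
\end{equation}

Let us first deduce \eqref{stab}. The left side of \eqref{coer} is $W_q(v)$ shifted by $h_\varphi$. Condition on the restriction $z$ of $B$ to a finite-dimensional space spanned by functions $h_\varphi$. The polynomial $\Pi(z)=E[W_q(v)\mid z]$ satisfies $\Pi(z+h)\ge-E[R\mid z]-|h|^2$ for a.e.\ $z$ and, by continuity, for all $h$. The set $\{E[R\mid z]\le2CM\}$ has probability at least $\frac12$. By Gaussian isoperimetry, its $\sqrt{2M}$-neighborhood has probability at least $1-e^{-M}$, and $\Pi\ge-(2C+2)M$ there. Letting the space increase to $L^2(\R)$ gives \eqref{stab}.

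We now prove \eqref{coer}. By the Hardy--Littlewood--Sobolev inequality, $\|W_j(g)\|_2\le C\|g\|_{p_j}$, where
\[
\frac1{p_j}=1-\frac{j\alpha}2=\Big(1-\frac jq\Big)+\frac jq\,H .
\]
In particular $E|W_q(v)|\le CM$, which takes care of the term $j=q$. Fix $1\le j<q$.

Let $\mathcal D_l$, $l\ge0$, be nested partitions of an interval containing the support of $v$ into $M2^l$ intervals $I$ with $\int_Iv^{1/H}=2^{-l}$. For $I\in\mathcal D_l$ put $a_I=(\int_Iv)^{1/q}$ and $\varphi_I=a_I^{-q}\int_Iv\varphi$. For $l\ge1$, let $\hat I\in\mathcal D_{l-1}$ be the parent of $I$. Interpolation gives $\|v\one_I\|_{p_j}\le a_I^{q-j}2^{-lHj/q}$. Hence
\[
|W_j(v\one_I)|=a_I^{q-j}\,2^{-lHj/q}\,G_I,
\]
where every moment of $G_I$ is bounded uniformly in $I$.

By Jensen's inequality and $a_I\le a_{\hat I}$,
\[
a_I|\varphi_I|+a_I|\varphi_{\hat I}|\le2\Big(\int_{\hat I}v\varphi^q\Big)^{1/q}.
\]
Let $\bar\varphi$ be the Lebesgue average of $\varphi$ on $\hat I$. The fractional Sobolev--Poincar\'e inequality \cite{DPV} reads $\|\varphi-\bar\varphi\|_{L^{2/\alpha}(\hat I)}\le C[\varphi]_{\hat I}$, and it is scale invariant. As $p_1$ is conjugate to $2/\alpha$, we get $|\varphi_{I'}-\bar\varphi|\le Ca_{I'}^{-1}2^{-lH/q}[\varphi]_{\hat I}$ for $I'=I$ and for $I'=\hat I$. Thus
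\[
a_I|\varphi_I-\varphi_{\hat I}|\le C2^{-lH/q}[\varphi]_{\hat I}.
\]

Put $\theta=j/(q-1)\in(0,1]$. Then $q-j-\theta=q(1-\theta)$ and $j+\theta=q\theta$. From $|y^{q-j}-z^{q-j}|\le C|y-z|^\theta(|y|+|z|)^{q(1-\theta)}$ we obtain
\[
\big|(\varphi_I^{q-j}-\varphi_{\hat I}^{q-j})W_j(v\one_I)\big|\le C\,[\varphi]_{\hat I}^\theta\Big(\int_{\hat I}v\varphi^q\Big)^{1-\theta}2^{-lH\theta}G_I .
\]
The step functions $\sum_{I\in\mathcal D_l}\varphi_I\one_I$ converge boundedly to $\varphi$ a.e.\ on $\{v>0\}$, so the corresponding integrals $W_j$ converge in $L^2(\Omega)$. Telescope in $l$, and apply H\"older's inequality to the sum over $I$ with exponents $\frac2\theta,\frac1{1-\theta},\frac2\theta$. This gives
\[
|W_j(v\varphi^{q-j})|\le\sum_{I\in\mathcal D_0}\Big(\int_Iv\varphi^q\Big)^{1-j/q}G_I+C\,[\varphi]_\R^\theta\Big(\int v\varphi^q\Big)^{1-\theta}\Lambda,
\]
where
\[
\Lambda=\sum_{l\ge1}2^{-lH\theta}\Big(\sum_{I\in\mathcal D_l}G_I^{2/\theta}\Big)^{\theta/2}.
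\]
Since $H>\frac12$, we have $\|\Lambda\|_{2/\theta}\le CM^{\theta/2}\sum_l2^{-l\theta(H-1/2)}\le CM^{\theta/2}$. By Young's inequality, for every $\varepsilon>0$,
\[
|W_j(v\varphi^{q-j})|\le\varepsilon\Big(\int v\varphi^q+[\varphi]_\R^2\Big)+C_\varepsilon\Big(\sum_{I\in\mathcal D_0}G_I^{q/j}+\Lambda^{2/\theta}\Big).
\]
The last bracket does not depend on $\varphi$ and has mean at most $CM$. Taking $\varepsilon$ small and using \eqref{hphi}, we obtain \eqref{coer}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Choose $\phi\in C_c^\infty(\R)$ with $\phi\ge0$ and $\int v\phi^q>0$. Choose $\theta$ at which the Hermite polynomial $\mathrm{He}_q$ is negative. For an integer $M\ge1$, let $\varphi_1,\dots,\varphi_{2M}$ be the functions $\phi(u)\cos(lu)$ and $\phi(u)\sin(lu)$, $1\le l\le M$. Put
\[
h_i=\eta M^{-(1-\alpha)/2}h_{\varphi_i},\qquad S=\sum_ih_i\otimes h_i,\qquad h=\theta\eta M^{\alpha/2}h_\phi .
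\]
We have $\|\sum b_i\varphi_i\|_2\le C|b|$ and $\|\sum b_i\varphi_i'\|_2\le CM|b|$. So \eqref{hphi} gives $0\le S\le\frac12$ as an operator, for a small $\eta>0$ independent of $M$. Moreover, $\sum_i(\int h_ie_u)^2=\eta^2M^\alpha\phi(u)^2$.

Let $Q$ be the Gaussian law with mean $h$ and covariance $I-S$. Diagonalizing $S$, which has rank at most $2M$, we find $E[(dQ/dP)^2]\le(4/3)^Me^{\|h\|_2^2}\le e^{CM}$. For symmetric $g$,
\[
E_Q[I_q(g)]=\sum_{j\le q/2}\frac{(-1)^jq!}{2^jj!(q-2j)!}\big\langle g,S^{\otimes j}\otimes h^{\otimes(q-2j)}\big\rangle,
\]
as one checks on tensor powers and extends by linearity and continuity. Therefore
\[
E_Q[W_q(v)]=\mathrm{He}_q(\theta)\,\eta^qM^{q\alpha/2}\int v\phi^q=-c\,M^{1-H}.
\]
Under $Q$, $W_q(v)$ is still a Gaussian polynomial of degree $q$. By \eqref{poly}, the event $\{W_q(v)\le-cM^{1-H}\}$ has $Q$-probability bounded below. By the Cauchy--Schwarz inequality, its $P$-probability is at least $c\,e^{-CM}$.
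\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
Fix a sign $\varsigma$. For $y\ge0$ put $\Phi_\varsigma(y)=P(\varsigma X>y)$. For $R>0$ write $X=N+Y$, where $N=W_q(w\one_{[-R,0]})$. We claim that, for some $\varkappa>0$,
\begin{equation}\label{three}
\Phi_\varsigma(y)\ge ce^{-Cy^\varkappa},\qquad P(\varsigma N>y)\le Ce^{-cy^\varkappa},\qquad P(\varsigma Y>y)\le Ce^{-L_Ry^\varkappa},
\end{equation}
where $L_R\to\infty$ as $R\to\infty$.

If $q$ is even and $\varsigma w\le0$ a.e., then (A) holds, and \eqref{three} follows from Lemma \ref{light} with $\varkappa=1/(1-H)$. Otherwise take $\varkappa=2/q$. The two upper bounds then follow from \eqref{poly}, since $\|Y\|_2\to0$ as $R\to\infty$. For the lower bound, choose $\varphi\in C_c^\infty(\R)$ with $\varsigma\int w\varphi^q>0$. After the shift by $\lambda h_\varphi$, the polynomial $\varsigma X$ has mean $c\lambda^q$, and the density of the shifted law has second moment $e^{C\lambda^2}$. By \eqref{poly} and the Cauchy--Schwarz inequality, $P(\varsigma X\ge c\lambda^q)\ge ce^{-C\lambda^2}$. This proves \eqref{three}.

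We can now fix $R$ and $\delta_1>0$ such that
\[
P(\varsigma Y>y/2)\le C\Phi_\varsigma(y)^2,\qquad P(\varsigma N>y/2)\le C\Phi_\varsigma(y)^{2\delta_1}.
\]

Let $\mathfrak h_R$ be the closure of the set of functions $h=\int\psi(u)e_u\,du$ with $\psi$ bounded and supported in $[-R,0]$. If $g\perp\mathfrak h_R$, then $\int ge_u=0$ for a.e.\ $u\in[-R,0]$, so the contraction of $g$ with the kernel of $N$ vanishes. Thus $N$ is a functional of the restriction of $B$ to $\mathfrak h_R$.

Take $\phi\in C_c^\infty((-R-1,1))$ equal to $1$ on $[-R,0]$. For $r\le-R-2$ put $\varphi_r(u)=\phi(u)e_u(r)$. For $h$ as above, \eqref{hphi} gives
\[
|h(r)|=\Big|\int\psi\varphi_r\Big|=|\langle h,h_{\varphi_r}\rangle|\le C_R|r|^{-(1+\alpha)/2}\|h\|_2 .
\]
Hence the restriction of $P_\tau$ to $\mathfrak h_R$ has norm $O(\tau^{-\alpha/2})$. Fix $r_1>\max(2,1/\delta_1)$. For all large $\tau$, Nelson's inequality yields
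\[
\big\|P(\varsigma N>y/2\mid\F_{-\tau})\big\|_{r_1}\le P(\varsigma N>y/2)^{1/2}\le C\Phi_\varsigma(y)^{\delta_1}.
\]
Finally, let $\Psi=P(\varsigma X>y\mid\F_{-\tau})$. Since $\{\varsigma X>y\}\subset\{\varsigma N>y/2\}\cup\{\varsigma Y>y/2\}$, H\"older's inequality gives
\[
E[\Psi^2]=E[\one_{\{\varsigma X>y\}}\Psi]\le C\Phi_\varsigma(y)^{1-1/r_1+\delta_1}+C\Phi_\varsigma(y)^2 .
\]
Both exponents exceed $1$. Applying this to each sign proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BG} N. Barashkov and M. Gubinelli (2020): A variational method for $\Phi^4_3$. \emph{Duke Math. J.} \textbf{169}.
\bibitem{BH} S. Ben Hariz (2026): A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.
\bibitem{BM} P. Breuer and P. Major (1983): Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} \textbf{13}.
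\bibitem{CW} A. Carbery and J. Wright (2001): Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} \textbf{8}.
\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci (2012): Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} \textbf{136}.
\bibitem{DM} R. L. Dobrushin and P. Major (1979): Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}.
\bibitem{Fi} H. Finner (1992): A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} \textbf{20}.
\bibitem{GNNS} V. Garino, I. Nourdin, D. Nualart and M. Salamat (2021): Limit theorems for integral functionals of Hermite-driven processes. \emph{Bernoulli} \textbf{27}. arXiv:2006.03815.
\bibitem{Ge} J. Gehringer (2020): Functional limit theorems for power series with rapid decay of moving averages of Hermite processes. arXiv:2008.02876.
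\bibitem{Go} M. I. Gordin (1969): The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10}.
\bibitem{HH} H.-C. Ho and T. Hsing (1997): Limit theorems for functionals of moving averages. \emph{Ann. Probab.} \textbf{25}.
\bibitem{Ja} S. Janson (1997): \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{MPZ} P. Mansanarez, G. Poly and G. Zheng (2026): Breuer--Major--Donsker invariance principle. arXiv:2607.11469.
\bibitem{Mo} E. Moldavskaya (2026): Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals. arXiv:2609.13320.
\bibitem{Ne} E. Nelson (1966): A quartic interaction in two dimensions. In \emph{Mathematical Theory of Elementary Particles}, MIT Press.
\bibitem{NP} I. Nourdin and G. Peccati (2012): \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\bibitem{NV} I. Nourdin and F. G. Viens (2009): Density formula and concentration inequalities with Malliavin calculus. \emph{Electron. J. Probab.} \textbf{14}.
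\bibitem{Nu} D. Nualart (2006): \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.
\bibitem{Ta} M. S. Taqqu (1979): Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50}.
\bibitem{Tr} T. T. D. Tran (2018): \emph{Contributions to the asymptotic study of Hermite driven processes}. PhD thesis, University of Luxembourg. arXiv:1802.05626.
\end{thebibliography}

\end{document}
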